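\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}

\title{A large rank-based game has exactly one Nash equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact \emph{closed-loop} equilibria of the $N$-player rank-based game with common noise. For every H\"older continuous, non-decreasing reward and all large $N$, there is exactly one, whatever the horizon and the initial positions. We describe it up to a vanishing error in total variation, and show that it converges to the mean field equilibrium at the optimal rate. No smallness or Lasry--Lions condition is imposed.
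\end{abstract}

\noindent\textbf{Keywords:} mean field games; tournaments; rank-dependent interaction; common noise; Nash system; quadratic BSDEs.

\section{Introduction}

The theory of mean field games (MFGs), which goes back to \cite{LL} and \cite{HMC}, replaces a game with many players by a more tractable limit. In the game of Bayraktar and Zhang \cite{BZ16}, each of $N$ players controls the drift of a Brownian state at a quadratic cost and is paid at a deadline according to her rank. They solved the limit problem and derived from it an approximate Nash equilibrium. They left the exact equilibria aside, because these are governed by $N$ coupled nonlinear equations with discontinuous terminal data. Our goal is to determine the exact equilibria.

We take a purely rank-based reward, as \cite{BZ16} does under common noise, and let strategies depend on the whole observed history. If the reward is $\alpha$-H\"older, we prove the following.
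\begin{itemize}
\item For $N\ge N_0$, the game has \emph{exactly one} Nash equilibrium. The number $N_0$ does not depend on the horizon, the initial positions or the common noise (Theorem~\ref{thm:unique}).
\item The joint law of all $N$ trajectories is within $N^{-\alpha/2+o(1)}$, in total variation, of the law generated by an explicit feedback (Theorem~\ref{thm:approx}).
\item If the players start level, the empirical distribution and the values converge to those of the MFG at rates $N^{-1/2}$ and $N^{-1}$ (Theorem~\ref{thm:limit}).
\end{itemize}
For a merely continuous reward, the empirical distribution of every equilibrium still converges, at rate $N^{-1/2+o(1)}$.

Rank-based MFGs appear in \cite{GLL,CL}, and the limit of our game was computed explicitly in \cite{BZ21}. Other ranking models are studied in \cite{BCZ,NZ,AKWZ}. With two players, Ryvkin \cite{Ry} characterized the Markov perfect equilibrium. For general $N$ the equilibria solve a system of quadratic backward stochastic differential equations (BSDEs). The global theory of Bensoussan and Frehse \cite{BF} and of Xing and \v Zitkovi\'c \cite{XZ} needs terminal payoffs that are at least H\"older continuous in the state. Rank payoffs jump whenever two players with different prizes cross. For bounded data, solvability holds under smallness \cite{Te} but can fail in general \cite{FR}; see also \cite{Wa,HSZ} for two-player games and for weak interactions. We know of no earlier uniqueness theorem for the present game with many players.

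The convergence results closest to ours do not apply either. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} use a smooth master equation, and \cite{CJR} uses monotonicity. Lacker \cite{La}, and Lacker and Le Flem \cite{LLF}, show that limit points are weak MFG equilibria, which they identify under further conditions such as monotonicity. Here the payoff is discontinuous in the measure, and the Lasry--Lions condition fails for every non-convex $C^2$ reward $R$. Indeed, its quadratic form at a distribution function $F$ in the direction $h$ is $\int R'(F)h\,dh=-\frac12\int R''(F)h^2dF$.

We borrow three ideas. Comparing the Nash system with the mean field value at the empirical measure comes from \cite{CDLL}. Lemma~\ref{lem:effort} rests on the principle from \cite{La} that few players can be influential at once. Exponential Lyapunov functions and existence through interior H\"older bounds follow \cite{BF,XZ}. The main obstacle is scale invariance: a crowd lying within $\sqrt{T-t}$ of one point faces the whole game again, however close the deadline is. There is thus no short-time regime, and Gronwall's lemma meets the coefficient $C/(T-t)$. We overcome this by proving that crowds disperse in every equilibrium. An $\ell^1$ contraction takes the place of monotonicity.

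Section~\ref{sec:game} sets up the $N$-player game. Section~\ref{sec:mfg} solves the MFG started from $N$ given positions. Section~\ref{sec:nash} proves existence, approximation and uniqueness of the Nash equilibrium. Section~\ref{sec:limit} passes to the mean field limit.

\section{The $N$-player game}\label{sec:game}

Player $i$ starts at $x_i$, and her position has increments $a_{i}\,dt+\sigma\,dB^i+\sigma_0\,dW$. She pays $c_0a_i^2$ per unit of time and receives $R(k/N)$ if she is $k$-th from the bottom at time $T$. Dividing positions by $\sigma$ and payoffs by $2c_0\sigma^2$, we take $\sigma=1$ and $c_0=\frac12$.

Throughout, $R:[0,1]\to\R$ is continuous and non-decreasing, with $R(0)=0$ and modulus of continuity $\omega$. We put
\[R_k=R(k/N),\qquad V=\max(R(1),1),\qquad \Gamma_N=\omega(1/N)+1/N,\qquad \rk_i(x)=\#\{j:x_j\le x_i\}.\]
The following condition, which is the one used for the rates in \cite{BZ16}, is imposed only where stated.

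\begin{assumption}\label{ass}
There are $L>0$ and $\alpha\in(0,1]$ with $\omega(r)\le Lr^\alpha$.
\end{assumption}

Let $(X,W)$ be the canonical process on $C([0,T];\R^N\times\R)$. Under $\PP^0$ it is a standard Brownian motion started at $(x,0)$, and we use its augmented filtration. The position of player $i$ is $X^i+\sigma_0W$. As in \cite{BZ16,LW}, the common shift does not affect ranks, but the players observe $W$ and may coordinate on it.

A \emph{strategy} is a progressively measurable process $a_i$ for which $\E^0_t\int_t^Ta_i^2\,ds$ is bounded uniformly in $t$. This is the usual BMO class, and it contains all bounded strategies. A \emph{profile} $a=(a_1,\dots,a_N)$ defines, by Girsanov's theorem, a measure $\PP^a\sim\PP^0$ under which
\[B^{a,0}=W,\qquad B^{a,i}=X^i-x_i-\int_0^\cdot a_i\,ds\]
are independent Brownian motions. Strategies are functionals of the observed paths, so the other players react to a deviation. The payoff is
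\[J_i(a)=\E^a\Big[R_{\rk_i(X_T)}-\frac12\int_0^Ta_i^2\,dt\Big].\]

\begin{definition}
A profile $a$ is a \emph{Nash equilibrium} if $J_i(a)\ge J_i(a_i',a_{-i})$ for every $i$ and every strategy $a_i'$. Profiles that agree $dt\otimes d\PP^0$-a.e.\ are identified.
\end{definition}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $[f]_a^2=\sup_t\|\E^a_t\int_t^T|f|^2ds\|_\infty$. We use three facts about BMO martingales \cite{Ka}.
\begin{itemize}
\item[(B1)] $\E^a_t(\int_t^T|f|^2ds)^k\le k!\,[f]_a^{2k}$. Hence $\E^a_t\exp(\lambda\int_t^T|f|^2ds)\le2$ if $\lambda[f]_a^2\le\frac12$.
\item[(B2)] The norms $[\cdot]_a$ and $[\cdot]_0$ are equivalent, and $d\PP^0/d\PP^a\in L^p(\PP^a)$ for some $p>1$. The constants depend only on a bound for $[a]_a$.
\item[(B3)] If $[a-a']_a^2\le\frac1{12}$, then $[f]^2_{a'}\le2[f]_a^2$ for all $f$.
\end{itemize}
The last follows from (B1) and the Cauchy--Schwarz inequality, since the density of $\PP^{a'}$ has conditional second moments at most $\sqrt2$.

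For any profile $a$, martingale representation gives a unique bounded $Y$, and $Z^i=(Z^{ij})_{0\le j\le N}$ with $[Z]_a<\infty$, such that
\begin{equation}\label{eq:Y}
dY^i=\tfrac12a_i^2\,dt+Z^i\cdot dB^a,\qquad Y^i_T=R_{\rk_i(X_T)}.
\end{equation}
Then $J_i(a)=Y^i_0$, and Girsanov's theorem gives
\[J_i(a_i',a_{-i})-J_i(a)=\frac12\E^{(a_i',a_{-i})}\int_0^T\big[(Z^{ii}-a_i)^2-(Z^{ii}-a_i')^2\big]dt.\]
Thus \emph{$a$ is a Nash equilibrium if and only if $a_i=Z^{ii}$ for all $i$}.

We always write $\tau=T-t$. For almost every history up to time $t$, the continuation of an equilibrium is an equilibrium with horizon $\tau$ started from $X_t$, and Brownian scaling makes that horizon $1$. So an estimate at time $0$ that holds for $T=1$, all $x$ and all equilibria also holds conditionally at every time. We call this \emph{restarting}.

Let $\nu(\tau,x)$ be the largest number of coordinates of $x$ in a closed interval of length $\sqrt\tau$, and let $D(\tau,x)=\min_{i\ne j}|x_i-x_j|/\sqrt\tau$. Their values at $(\tau,X_t)$ are denoted $\nu_t$ and $D_t$. Unless indicated, positive constants $C,c$ depend only on $R$ and on the auxiliary exponents $\kappa,\gamma$ below. We drop the superscript $a$ from $\E$ and $\PP$.

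\begin{lemma}\label{lem:basic}
Let $a$ be a profile for which $|a_i|\le|Z^{ii}|$ for all $i$.
\begin{itemize}
\item[(i)] $Y^i$ and $e^{-Y^i}$ are submartingales, $0\le Y^i\le V$, and $[Z^i]_a\le V$.
\item[(ii)] $|Y^i_t-R_{\rk_i(X_t)}|\le CNe^{-cD_t^2}$ for $t<T$.
\item[(iii)] Let $T=1$. Let $\mathcal N(\tau)$ count the ordered pairs $i\neq j$ with $|X^i_s-X^j_s|\le\tau^{1/4}$ for some $s\in[1-\tau,1]$. There is $\theta=\theta(V)>0$ such that $\E\mathcal N(\tau)\le CN^2\tau^\theta$. Consequently
\begin{equation}\label{eq:pairs}
\E\big[e^{-cD_{1-\tau}^2}\big]\le CN^2\tau^\theta,\qquad \E\sup_{1-\tau\le s<1}\nu_s(\nu_s-1)\le CN^2\tau^\theta.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
The drift of $e^{-Y^i}$ is $\frac12e^{-Y^i}(|Z^i|^2-a_i^2)\ge0$. This gives the first two claims of (i), and It\^o's formula for $(Y^i)^2$ gives the third. Since $\int_t^T|a_i|\,ds\le(\tau\int_t^Ta_i^2\,ds)^{1/2}$, (B1) yields
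\begin{equation}\label{eq:tail}
\PP_t\Big(\sup_{s\ge t}|X^i_s-X^i_t|\ge r\sqrt\tau\Big)\le Ce^{-cr^2}.
\end{equation}
So the ranks change after $t$ with conditional probability at most $CNe^{-cD_t^2}$. Since $-\log\E_te^{-Y^i_T}\le Y^i_t\le\E_tY^i_T$, (ii) follows.

For (iii) we may assume $\tau\le\frac12$. Let $\PP'$ correspond to $a$ with $a_i$ and $a_j$ replaced by $0$. By (B1), $\ell=d\PP/d\PP'$ satisfies $\E'\ell^{1+\lambda}=\E\ell^\lambda\le C$ for some $\lambda=\lambda(V)>0$. Under $\PP'$ the pair $(X^i,X^j)$ is a Brownian motion. H\"older's inequality therefore gives
\[\PP\big(|X^i_{1-\tau}-X^j_{1-\tau}|\le3\tau^{1/4}\big)\le C\tau^{\lambda/(4+4\lambda)}.\]
Now apply \eqref{eq:tail} with $r=\tau^{-1/4}$.
\end{proof}

\section{Mean field approximation from given positions}\label{sec:mfg}

Fix $\tau>0$, $x\in\R^N$ and thresholds $z_1<\dots<z_{N-1}$, with $z_0=-\infty$ and $z_N=\infty$. Consider a lone player at $x_i$ who is paid $R_k$ for finishing in the slot $I_k=(z_{k-1},z_k]$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and set
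\[\beta_k=e^{R_{k+1}}-e^{R_k},\qquad \xi_{ik}=\frac{x_i-z_k}{\sqrt\tau},\qquad\Phi_{ik}=\Phi(\xi_{ik}),\qquad\varphi_{ik}=\varphi(\xi_{ik}).\]
By the Cole--Hopf transformation, as in \cite{BZ16}, her value and her optimal effort are
\begin{equation}\label{eq:U}
U_i=\log\Big(e^{R_1}+\sum_k\beta_k\Phi_{ik}\Big)\in[0,V],\qquad \bar a_i=\frac1{\sqrt\tau}\sum_k\beta_kw_{ik},
\end{equation}
where $b_i=e^{-U_i}$ and $w_{ik}=b_i\varphi_{ik}$. She finishes in $I_k$, respectively above $z_k$, with probability
\[\Pi_{ik}=b_ie^{R_k}(\Phi_{i,k-1}-\Phi_{ik}),\qquad p_{ik}=b_i\Big(e^{R_k}\Phi_{ik}+\sum_{l\ge k}\beta_l\Phi_{il}\Big).\]
Both $p_{ik}/\Phi_{ik}$ and $(1-p_{ik})/(1-\Phi_{ik})$ lie in $[e^{-V},e^V]$.

The consistency condition of the MFG asks that each slot receive one player on average: $\sum_i\Pi_{ik}=1$ for all $k$. Each of the following two systems, for $1\le k<N$, is equivalent to it:
\begin{equation}\label{eq:clear}
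\text{(a)}\quad\sum_ib_i\Phi_{ik}=\sum_{l>k}e^{-R_l},\qquad\qquad\text{(b)}\quad\sum_ip_{ik}=N-k.
\end{equation}

\subsection{Existence and uniqueness of the thresholds}

By scaling we may take $\tau=1$. Put $m(y)=\sum_ib_i\varphi(x_i-y)$, $m_k=m(z_k)$ and $\pi_{ik}=w_{ik}/m_k$. The next estimate is our substitute for monotonicity.

\begin{lemma}\label{lem:l1}
Suppose that
\[h_i=-\sum_k\beta_k\pi_{ik}y_k+r_i,\qquad y_k=-\sum_ib_i\Phi_{ik}h_i+s_k.\]
Then $\sum_i|h_i|\le e^V\big(\sum_i|r_i|+\sum_k\beta_k|s_k|\big)$.
\end{lemma}
\begin{proof}
We have $\sum_i\pi_{ik}=1$ and $b_i\sum_k\beta_k\Phi_{ik}=1-e^{R_1}b_i\le1-e^{-V}$. Hence
\[\sum_i|h_i|\le\sum_k\beta_k|y_k|+\sum_i|r_i|\le(1-e^{-V})\sum_i|h_i|+\sum_k\beta_k|s_k|+\sum_i|r_i|.\qedhere\]
\end{proof}

\begin{proposition}
System \eqref{eq:clear} has exactly one ordered solution $z(\tau,x)$, and this solution is smooth in $(\tau,x)$.
\end{proposition}
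\begin{proof}
The derivative of the left side of (\ref{eq:clear}a) in a direction $\delta z$ is $-\sum_ib_i\Phi_{ik}h_i-y_k$, where $y_k=m_k\delta z_k$ and $h_i=-\sum_k\beta_k\pi_{ik}y_k$. By Lemma~\ref{lem:l1} it vanishes only for $\delta z=0$. So the solution set projects onto $x$ by a local diffeomorphism.

The projection is proper. Indeed, each slot has mass one, so for bounded $x$ the thresholds stay bounded and separated. The number of solutions is therefore independent of $x$. At $x=0$ all $b_i$ are equal, and the only solution is $\Phi(z_k)=\sum_{l\le k}e^{-R_l}/\sum_le^{-R_l}$.
\end{proof}

From now on $U_i(\tau,x)$ and $\bar a_i(\tau,x)$ denote \eqref{eq:U} at these thresholds. Note that $U(\tau,x)=U(1,x/\sqrt\tau)$.

\subsection{Approximate solution of the Nash system}

Let $A$ be the matrix $(\partial_jU_i)$ with its diagonal set to zero. The error made by $U$ in the Nash system is
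\[\eta_i=-\partial_\tau U_i+\frac12\sum_j\partial_{jj}U_i+\sum_j\partial_jU_j\,\partial_jU_i-\frac12(\partial_iU_i)^2.\]

\begin{proposition}\label{prop:U}
There is $N_0=N_0(R)$ such that, for $N\ge N_0$ and all $(\tau,x)$:
\begin{itemize}
\item[(i)] $\tau\|A\|^2\le C\omega(\nu/N)^2$, \ $\tau|A|^2\le C\omega(\nu/N)$, \ and $\tau\sum_i(\partial_iU_i-\bar a_i)^2\le C\Gamma_N$;
\item[(ii)] $\tau^2|\eta|^2\le C\,\Gamma_N\log N$;
\item[(iii)] $|U_i-R_{\rk_i(x)}|+\tau|\nabla U_i|^2+\tau\bar a_i^2\le CNe^{-cD^2}$.
\end{itemize}
\end{proposition}
\begin{proof}
We evaluate everything at $\tau=1$.

\emph{Step 1: counting.} For $k\le k'$, (\ref{eq:clear}b) and the definition of $\beta$ give
\begin{equation}\label{eq:count}
k'-k\le e^V\int_{z_k}^{z_{k'}}m(y)\,dy,\qquad\sum_{l=k}^{k'}\beta_l\le e^V\omega\Big(\frac{k'-k+1}N\Big).
\end{equation}
Since $m\le C\nu$ and $\omega$ is subadditive, the thresholds in any unit interval carry total weight $\sum\beta_l\le C\omega(\nu/N)$. Hence $\bar a_i\le C\omega(\nu/N)$.

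The function $\pi_i(y)=b_i\varphi(x_i-y)/m(y)$ is log-concave, hence unimodal. Also, $\Pi_{ik}$ is its average over $I_k$ for the probability density $e^{R_k}m$. With at most two exceptions, $\pi_{ik}=\pi_i(z_k)$ is thus bounded by the average over the adjacent slot on the side of the mode, and these slots are distinct. So $\sum_k\pi_{ik}\le2+\sum_k\Pi_{ik}=3$, and $\rho_i:=\sum_k\beta_k\pi_{ik}$ satisfies
\begin{equation}\label{eq:rho}
\rho_i\le C\Gamma_N,\qquad\sum_i\rho_i\le C.
\end{equation}

\emph{Step 2: derivatives of the thresholds.} Differentiate \eqref{eq:U} and (\ref{eq:clear}a) in $x_j$. This gives the system of Lemma~\ref{lem:l1} with $h_i=\partial_jU_i$, $y_k=m_k\partial_jz_k$, $r_i=\bar a_j1_{\{i=j\}}$ and $s_k=w_{jk}$. Therefore
\begin{equation}\label{eq:col}
\sum_i|\partial_jU_i|\le C\bar a_j,\qquad m_k|\partial_jz_k|\le C.
\end{equation}
We claim that also
\begin{equation}\label{eq:row}
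\sum_j|\partial_jz_k|\le C.
\end{equation}
Take a direction $\delta x$ with $\max_j|\delta x_j|\le1$, and let $\delta z$ be the corresponding derivative. Differentiating (\ref{eq:clear}b) gives
\[e^{R_k}\sum_iw_{ik}(\delta z_k-\delta x_i)=\sum_{i,l}\beta_lc_{ikl}(\delta x_i-\delta z_l),\qquad c_{ikl}=w_{il}(1_{\{l\ge k\}}-p_{ik}).\]
Suppose $l<k$. If $x_i\le z_k$, then $p_{ik}\le C\varphi_{ik}$ by the Gaussian tail bound. If $x_i>z_k$, then $\varphi_{il}\le\varphi_{ik}e^{-(z_k-z_l)^2/2}$. The case $l\ge k$ is symmetric. In all cases
\[|c_{ikl}|\le Cw_{ik}\big(e^{-(x_i-z_l)^2/2}+e^{-(z_k-z_l)^2/2}\big),\]
and so
\begin{equation}\label{eq:max}
\max_k|\delta z_k|\le1+C\sup_y\sum_l\beta_l(1+|\delta z_l|)e^{-(y-z_l)^2/2}.
\end{equation}
Call $l$ heavy if $m_l\ge\eps N$, and light otherwise. For heavy $l$, \eqref{eq:col} gives $|\delta z_l|\le C/\eps$. Since $\log m(y)+y^2/2$ is convex, $m\le2\eps N$ between two light thresholds at distance at most one. By \eqref{eq:count}, the light thresholds in a unit interval carry weight at most $e^V\omega(C\eps+1/N)$. Thus \eqref{eq:max} gives
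\[\max_k|\delta z_k|\le C/\eps+C\omega(C\eps+1/N)\max_k|\delta z_k|.\]
Choosing $\eps$ small and $N_0$ large proves \eqref{eq:row}.

\emph{Step 3: proof of (i).} Write $\partial_jU_i=\bar a_i1_{\{i=j\}}+S_{ij}$, where $S_{ij}=-\sum_k\beta_kw_{ik}\partial_jz_k$, and let $S_i$ be the $i$-th row. By \eqref{eq:col} and \eqref{eq:row},
\begin{equation}\label{eq:S}
|S_{ij}|\le C\rho_i,\qquad\sum_j|S_{ij}|\le C\bar a_i,\qquad\sum_i|S_{ij}|\le C\bar a_j.
\end{equation}
The Schur test bounds $\|A\|$. Moreover, $|S_i|^2\le C\rho_i\bar a_i$ and $S_{ii}^2\le C\rho_i^2$. Now use \eqref{eq:rho}.

\emph{Step 4: proof of (ii).} Let $\mathcal L=-\partial_\tau+\frac12\sum_j\partial_{jj}+\sum_j\bar a_j\partial_j$ and $\vartheta_{ik}=|\nabla z_k|^2-2\partial_iz_k$. With $\mathbf e_i$ the $i$-th unit vector,
\[\nabla\Phi_{ik}=\varphi_{ik}(\mathbf e_i-\nabla z_k),\qquad\mathcal L\Phi_{ik}=\varphi_{ik}\big(\bar a_i-\mathcal Lz_k-\tfrac12\xi_{ik}\vartheta_{ik}\big).\]
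Apply $\mathcal L$ to \eqref{eq:U} and (\ref{eq:clear}a). We obtain the system of Lemma~\ref{lem:l1} with $h_i=\mathcal LU_i-\frac12\bar a_i^2$, $y_k=m_k\mathcal Lz_k$ and
\begin{align*}
r_i&=-\tfrac12\sum_k\beta_kw_{ik}\xi_{ik}\vartheta_{ik}-\bar a_iS_{ii}-\tfrac12|S_i|^2,\\
s_k&=\sum_ib_i\Phi_{ik}\big(\bar a_iS_{ii}+\tfrac12|S_i|^2\big)+\sum_iw_{ik}\big(\bar a_i\partial_iz_k+S_i\cdot\nabla z_k-S_{ii}-\tfrac12\xi_{ik}\vartheta_{ik}\big).
\end{align*}
By Step 2, $|\vartheta_{ik}|\le C\min(1,1/m_k)$. Set $\lambda=2\sqrt{\log N}$. Separating the cases $|\xi_{ik}|\le\lambda$ and $|\xi_{ik}|>\lambda$ gives
\[w_{ik}|\xi_{ik}\vartheta_{ik}|\le C(\lambda\pi_{ik}+1/N).\]
Each of $|S_{ii}|$, $|S_i|^2$ and $|S_i\cdot\nabla z_k|$ is at most $C\rho_i$. Hence $|r_i|\le C\lambda(\rho_i+1/N)$ and $|s_k|\le C\lambda$.

The lemma now gives $\sum_i|h_i|\le C\lambda$. Its second equation gives $|y_k|\le C\lambda$, and its first then gives $|h_i|\le C\lambda(\rho_i+1/N)$. Finally,
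\[\eta_i=h_i+\sum_{j\ne i}S_{ij}S_{jj}+\tfrac12S_{ii}^2,\]
so (ii) follows from \eqref{eq:rho} and (i).

\emph{Step 5: proof of (iii).} Let $\delta=e^V\Phi(-D/2)$. The left side of (iii) is bounded, so we may assume $N\delta<\frac14$. Fix $k$. At most one $x_i$ is closer than $D/2$ to $z_k$, and for the others $|p_{ik}-1_{\{x_i>z_k\}}|\le\delta$. Since $\sum_ip_{ik}=N-k$, it follows that
\[|p_{ik}-1_{\{\rk_i(x)>k\}}|\le N\delta\qquad\text{for all }i.\]
As $b_i=\sum_k\Pi_{ik}e^{-R_k}$, we get $|U_i-R_{\rk_i(x)}|\le CN\delta$. Also $\varphi_{ik}^2\le C\Phi(-|\xi_{ik}|)\le CN\delta$, so $\bar a_i^2\le CN\delta$. Lastly, $|\nabla U_i|\le C\bar a_i$ by \eqref{eq:S}.
\end{proof}

\section{Nash equilibria of the $N$-player game}\label{sec:nash}

\subsection{Existence of a Nash equilibrium}

Existence follows the scheme of \cite{BF,XZ}, with Lemma~\ref{lem:basic}(ii) replacing regularity of the terminal data.

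\begin{proposition}\label{prop:exist}
For every $N\ge2$, $T$ and $x$, there is a Nash equilibrium in which each effort is a Borel function of time and of the current differences $X^j-X^l$.
\end{proposition}
\begin{proof}
Let $\chi_n$ be a smooth, compactly supported function of $Z$, with values in $[0,1]$ and equal to $1$ for $|Z|\le n$. Impose $a_i=\chi_n(Z)Z^{ii}$ and $Z^{i0}=0$ in \eqref{eq:Y}. Under $\PP^0$ this is a BSDE with a bounded Lipschitz driver. It has a unique solution, with $Y^n_t=v_n(t,X_t)$ and $Z^n_t$ a Borel function of $(t,X_t)$ \cite{EPQ}. Both depend only on differences. By Duhamel's formula, $v_n$ is continuous for $t<T$. Lemma~\ref{lem:basic} applies from every starting point.

We show that the $v_n$ are locally equicontinuous. Let $\overline M$ and $\underline M$ be the maximum and minimum of $v_n^i$ on $Q_r=[t,t+r^2]\times\bar B_r(y)$, where $t+r^2<T$. At time $t+r^2$, either $v_n^i\le(\overline M+\underline M)/2$ or the reverse inequality holds on at least half of $B_{r/2}(y)$. From any point of $Q_{r/4}$, Brownian motion stays in $Q_r$ and ends in that set with probability at least $c_N>0$. By (B2), the controlled process does so with probability at least $c_N'>0$, uniformly in $n$.

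Apply optional stopping to the submartingale $Y^i$ in the first case, and to $e^{-Y^i}$ in the second. In both cases the oscillation on $Q_{r/4}$ is at most $(1-c_N'')(\overline M-\underline M)$, with $c_N''>0$. Iteration gives equicontinuity.

Along a subsequence, $v_n$ thus converges locally uniformly on $[0,T)\times\R^N$. Since $D_t\to\infty$ a.s.\ as $t\to T$, Lemma~\ref{lem:basic}(ii) gives $\sup_t|Y^n_t-Y^{n'}_t|\to0$ a.s. By (B2), $[Z^n]_0$ is bounded. It\^o's formula and (B1) then give
\[\E^0\int_0^T|Z^n-Z^{n'}|^2dt\le C_N\,\E^0\Big[\sup_t|Y^n_t-Y^{n'}_t|\int_0^T(|Z^n|^2+|Z^{n'}|^2)\,dt\Big]\longrightarrow0.\]
The limit has $[Z]_0<\infty$ and solves \eqref{eq:Y} with $a_i=Z^{ii}$.
\end{proof}

\subsection{Dispersion of the players}

In this subsection $T=1$. We use the function
\[\psi(s)=e^{-s}-1+s.\]
It satisfies $\psi'+\psi''=1$. On $[-V,V]$ we have $cs^2\le\psi\le Cs^2$ and $(\psi')^2\le C\psi$.

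\begin{lemma}\label{lem:effort}
Let $K=\sqrt{2V}$. Uniformly over $x$ and over all Nash equilibria,
\[\frac1N\sum_i\E\int_0^1\big(|a_i|-K/\sqrt\tau\big)_+^2\,dt\longrightarrow0\qquad\text{as }N\to\infty.\]
\end{lemma}
\begin{proof}
We compare each player with an outsider who sees everything but is seen by nobody.

\emph{Step 1: the outsider's value.} Let $g(y)=R(\frac1N\#\{j:X^j_1\le y\})$, and define $g_0$ in the same way from $x$. Let $g^\delta$ and $g_0^\delta$ be their convolutions with a smooth probability density supported in $[-\delta,\delta]$. The sum $\sum_i|g^\delta-g|(X^i_1)$ is at most $V$ times the largest number of players in an interval of length $2\delta$. Also $\|g-g_0\|_{L^1}\le\Gamma_N\sum_i|X^i_1-x_i|$. By Lemma~\ref{lem:basic}(iii) and \eqref{eq:tail},
\begin{equation}\label{eq:g}
\frac1N\sum_i\E|g^\delta-g|(X^i_1)\le C(N^{-1/2}+\delta^{2\theta}),\qquad\E\|g^\delta-g_0^\delta\|_{L^2}^2\le CN\Gamma_N.
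\end{equation}
Let $H_sf(y)=\log\int e^{f(y+\sqrt s\,u)}\varphi(u)\,du$ and $t_k=k/n$. Starting from $\hat v(1,\cdot)=g^\delta$, define backwards
\[\tilde v(t)=H_{t_{k+1}-t}\,\hat v(t_{k+1}),\qquad\hat v(t)=\E_t\tilde v(t),\qquad t_k\le t<t_{k+1}.\]
Both operations preserve the bounds $0\le f\le V$ and $0\le f'\le C/\delta$.

We always have $(H_sf)''\ge-1/s$, and $f''\ge-1/r$ implies $(H_sf)''\ge-1/(r+s)$. To see this, complete the square and use that a mixture of log-convex functions is log-convex. Hence $\hat v_{yy}\ge-1/\tau$. Together with $0\le\hat v\le V$, this gives
\begin{equation}\label{eq:grad}
|\hat v_y|\le K/\sqrt\tau.
\end{equation}

\emph{Step 2: the discretization error.} Let $\varrho(t,y)$ be the conditional variance of $\tilde v_y(t,y)$ at time $t$. The function $p=(H_sf)'$ solves $p_s=\frac12p_{yy}+pp_y$. For $0\le p\le C/\delta$, integration by parts gives
\[\tfrac d{ds}\|p\|_{L^2}^2=-\|p_y\|_{L^2}^2,\qquad\tfrac d{ds}\|p_y\|_{L^2}^2\le-\tfrac12\|p_{yy}\|_{L^2}^2+C_\delta\|p_y\|_{L^2}^2.\]
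So $\tilde v_y$ and $\hat v_y$ are bounded in $H^1(\R)$ by a constant $C_\delta$ independent of $n$, and $\int\|\tilde v_{yyy}\|_{L^2}^2dt\le C_\delta$ on each step. The equation for $p$ then gives $\|\tilde v_y(t)-\tilde v_y(t_k)\|_{L^2}\le C_\delta n^{-1/2}$ on $[t_k,t_{k+1})$. By orthogonality and the first identity above, a telescoping sum gives
\[\sum_k\E\|\tilde v_y(t_k)-\hat v_y(t_k)\|_{L^2}^2\le C_\delta.\]
Since $\varrho(t,y)\le\E_t|\tilde v_y(t,y)-\hat v_y(t_k,y)|^2$ and $\|f\|_\infty^2\le2\|f\|_{L^2}\|f'\|_{L^2}$, we obtain
\begin{equation}\label{eq:var}
\E\int_0^1\sup_y\varrho(t,y)\,dt\le C_\delta n^{-1/2}.
\end{equation}

\emph{Step 3: the influence of one player.} On each step $\tilde v_t=-\frac12(\tilde v_{yy}+\tilde v_y^2)$. Therefore
\[M_t=\hat v(t)-g_0^\delta+\frac12\int_0^t(\hat v_{yy}+\hat v_y^2+\varrho)\,ds\]
is a martingale. Since $e^{H_sf}$ is a Gaussian convolution of $e^f$, each spatial derivative of $\tilde v$ and $\hat v$ of positive order is bounded in $L^2\cap L^\infty$ by a constant $C_{\delta,n}$. By \eqref{eq:g}, $M$ takes values in $H^3(\R)$, and $\E\|M_1\|_{H^3}^2\le C_{\delta,n}N\Gamma_N$. Write $dM=\sum_{j=0}^Nq^j\,dB^{a,j}$. The It\^o isometry and the Sobolev embedding give
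\begin{equation}\label{eq:q}
\frac1N\sum_j\E\int_0^1\|q^j\|_{C^1}^2\,dt\le C_{\delta,n}\Gamma_N.
\end{equation}

\emph{Step 4: comparison.} Put $\Delta=Y^i-\hat v(t,X^i)$ and $d=a_i-\hat v_y(t,X^i)$. By the It\^o--Wentzell formula, $\Delta$ has drift $\frac12d^2+\frac12\varrho-q^i_y$, and its integrand against $B^{a,i}$ is $d-q^i$. Here all fields are evaluated at $X^i$. Using $\psi'+\psi''=1$, the drift of $\psi(\Delta)$ is at least
\[\tfrac14d^2-C\big(\varrho+|q^i|^2+|q^i_y|\big).\]
Integrate, average over $i$, and use \eqref{eq:g}--\eqref{eq:q}. The quantity in the statement is at most
\[C(N^{-1/2}+\delta^{2\theta})+C_\delta n^{-1/2}+C_{\delta,n}\Gamma_N^{1/2}.\]
Let $N\to\infty$, then $n\to\infty$, then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:disp}
For every $\eps>0$ there is $\tau_1\in(0,\frac12]$ with the following property. For each $\tau_2\in(0,\tau_1)$,
\[\PP\big(\nu_t\ge\eps N\text{ for some }t\in[1-\tau_1,1-\tau_2]\big)\longrightarrow0\qquad\text{as }N\to\infty,\]
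uniformly over $x$ and over all Nash equilibria.
\end{lemma}
\begin{proof}
The positive $C^2$ function $f(y)=\int_{|y|}^\infty re^{2Kr-r^2/8}dr$ satisfies, for some $\gamma_0>0$,
\[f''+\tfrac y2f'+2K|f'|=-(1+y^2/4)\,e^{2K|y|-y^2/8}\le-\gamma_0f.\]
Let $\Theta_t=N^{-2}\sum_{i\ne j}f((X^i_t-X^j_t)/\sqrt\tau)$. By It\^o's formula,
\[d\Theta\le-\frac{\gamma_0}\tau\Theta\,dt+\frac C{N\sqrt\tau}\sum_i\big(|a_i|-K/\sqrt\tau\big)_+dt+dM,\qquad d\langle M\rangle\le\frac C{N\tau}\,dt.\]
Lemma~\ref{lem:effort} and Doob's inequality show that, with probability tending to one, $\tau^{-\gamma_0}\Theta_t\le f(0)+1$ for all $t\le1-\tau_2$. Since $\nu_t(\nu_t-1)\le N^2\Theta_t/f(1)$, it suffices to choose $\tau_1$ with $(f(0)+1)\tau_1^{\gamma_0}<f(1)\eps^2/2$.
\end{proof}

The next lemma expresses dispersion in the form needed for Gronwall's argument. We write $A_t=A(\tau,X_t)$.

\begin{lemma}\label{lem:weight}
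Fix $C_0>0$ and $\gamma\in(0,\theta/8]$, and let
\[\Xi_t=\exp\int_0^t\Big(C_0\|A_s\|^2+\frac\gamma{1-s}\Big)ds.\]
There are $C_1$ and $N_0$, depending only on $R,C_0,\gamma$, with the following property. For $N\ge N_0$, every Nash equilibrium admits a stopping time $T_*\in[\frac12,1]$ such that
\[\Xi_t\le C_1\tau^{-2\gamma}\quad\text{for }t\le T_*,\ t<1,\qquad\text{and}\qquad\E\big[\Xi_{T_*}^2;\,T_*<1\big]\le\tfrac1{16}.\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:U}(i), we can choose $\eps$ so that $C_0\|A\|^2\le\gamma/\tau$ whenever $\nu<\eps N$. Take $\tau_1$ from Lemma~\ref{lem:disp} and set
\[T_*=\inf\{t\ge1-\tau_1:\nu_t\ge\eps N\}\wedge1.\]
Since always $\|A\|^2\le C/\tau$, the first bound holds with $C_1=\tau_1^{-C}$.

For $N\ge2/\eps$, \eqref{eq:pairs} gives $\PP(1-\tau\le T_*<1)\le C\eps^{-2}\tau^\theta$. Summing over the dyadic scales below $\tau_2$,
\[\E\big[(1-T_*)^{-4\gamma};T_*<1\big]\le\tau_2^{-4\gamma}\,\PP(T_*\le1-\tau_2)+C\eps^{-2}\tau_2^{\theta/2}.\]
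Choose $\tau_2$ so that the last term is at most $1/(32C_1^2)$. Then use Lemma~\ref{lem:disp} to choose $N_0$ so that the other term is too.
\end{proof}

\subsection{Approximation of every Nash equilibrium}

Evaluate $U$, $\bar a$ and $\eta$ at $(\tau,X_t)$. For an equilibrium, put $\zeta^{ij}=Z^{ij}-\partial_jU_i$ for $j\ge1$, and $\zeta^{i0}=Z^{i0}$.

\begin{theorem}\label{thm:approx}
For each $\kappa\in(0,1)$ there are $C$ and $N_0$, depending only on $R$ and $\kappa$, such that for $N\ge N_0$ and all $T,x,\sigma_0$, every Nash equilibrium $a$ satisfies
\[\sum_i|J_i(a)-U_i(T,x)|^2+[\zeta]_a^2+[a-\bar a]_a^2\le CN^\kappa\Gamma_N.\]
In particular, $\|\PP^a-\PP^{\bar a}\|_{\rm TV}^2\le CN^\kappa\Gamma_N$. Under Assumption~\ref{ass} these bounds are $O(N^{\kappa-\alpha})$.
\end{theorem}

Thus, under Assumption~\ref{ass}, the equilibrium is asymptotically indistinguishable from a simple rule: recompute the thresholds from the current positions, and respond as if they were final.

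\begin{proof}
Take $T=1$. We begin with a computation that will be used twice. Suppose that $|\Delta_i|\le V$ and
\begin{equation}\label{eq:Delta}
d\Delta_i=\Big(\tfrac12(\mathsf z^{ii})^2-\sum_{j\ne i}\mathsf A_{ij}\mathsf z^{jj}-\mathsf r_i\Big)dt+\mathsf z^i\cdot dB^a,
\end{equation}
where $\mathsf A$ has zero diagonal. Let $\Lambda=\sum_i\psi(\Delta_i)$. By the properties of $\psi$ and Young's inequality, there is $C_2=C_2(V)$ such that, for every $\gamma>0$, the drift of $\Lambda$ is at least
\begin{equation}\label{eq:drift}
c|\mathsf z|^2-\big(C_2\|\mathsf A\|^2+\gamma/\tau\big)\Lambda-C\tau|\mathsf r|^2.
\end{equation}

By It\^o's formula and the definition of $\eta$, the process $\Delta_i=Y^i-U_i$ satisfies \eqref{eq:Delta} with $\mathsf z=\zeta$, $\mathsf A=A$ and $\mathsf r=\eta$. Let $\Lambda^*\le CN$ be the supremum of $\Lambda_0$ over all $x$ and all equilibria. By restarting and continuity, $\Lambda_t\le\Lambda^*$ for all $t<1$, a.s.

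Use Lemma~\ref{lem:weight} with $C_0=2C_2$ and $\gamma=\kappa\theta/20$. Let $\tau_0=N^{-5/\theta}$ and $t_0=1-\tau_0$, so that $\tau_0^{-2\gamma}=N^{\kappa/2}$. Applying It\^o's formula to $\Xi\Lambda$ up to time $T_*\wedge t_0$ gives
\[\Lambda_0+c\,\E\int_0^{1/2}|\zeta|^2dt\le\Lambda^*\,\E[\Xi_{T_*};T_*<1]+C_1N^{\kappa/2}\,\E\Lambda_{t_0}+C\,\E\int_0^{t_0}\tau^{1-2\gamma}|\eta|^2dt.\]
The first term on the right is at most $\Lambda^*/4$. Lemma~\ref{lem:basic}(ii), Proposition~\ref{prop:U}(iii) and \eqref{eq:pairs} give $\E\Lambda_{t_0}\le CN^4\tau_0^\theta=C/N$. By Proposition~\ref{prop:U}(ii), the last term is at most $CN^{\kappa/2}\Gamma_N\log N$. Taking suprema and absorbing $\Lambda^*/4$, we find
\[\Lambda^*+\E\int_0^{1/2}|\zeta|^2dt\le CN^{\kappa/2}\Gamma_N\log N.\]
By restarting, the same bound holds for the integral over each block $[1-\tau,1-\tau/2]$. The interval $[0,t_0]$ is covered by $C\log N$ such blocks. Also $\int_0^{t_0}\sum_i(\partial_iU_i-\bar a_i)^2dt\le C\Gamma_N\log N$ by Proposition~\ref{prop:U}(i).

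It remains to treat $[t_0,1]$. There the drift of $\psi(Y^i-R_{\rk_i(X_{t_0})})$ is at least $c|Z^i|^2$, and its terminal value vanishes unless $\mathcal N(\tau_0)>0$. Combining this with Proposition~\ref{prop:U}(iii) and \eqref{eq:pairs},
\begin{equation}\label{eq:last}
\E\int_{t_0}^1\big(|Z|^2+|\nabla U|^2+|\bar a|^2\big)dt\le CN^4\tau_0^\theta=C/N.
\end{equation}
Hence $\E\int_0^1(|\zeta|^2+|a-\bar a|^2)\,dt\le CN^\kappa\Gamma_N$, and restarting gives the conditional bounds. In particular, $\bar a$ is a profile. The relative entropy of $\PP^a$ with respect to $\PP^{\bar a}$ is $\frac12\E\int_0^1|a-\bar a|^2dt$, so Pinsker's inequality gives the bound in total variation.
\end{proof}

\subsection{Uniqueness of the Nash equilibrium}

We can now prove the main result.

\begin{theorem}\label{thm:unique}
Let Assumption~\ref{ass} hold. There is $N_0=N_0(R)$ such that, for all $N\ge N_0$, $T>0$, $x\in\R^N$ and $\sigma_0\ge0$, the $N$-player game has exactly one Nash equilibrium. It is Markovian and depends only on the differences between the players' positions.
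\end{theorem}
\begin{proof}
By Proposition~\ref{prop:exist}, only uniqueness remains. Let $T=1$, and let $a$ and $\tilde a$ be equilibria, with associated processes $(Y,Z,\zeta)$ and $(\tilde Y,\tilde Z,\tilde\zeta)$. Theorem~\ref{thm:approx} with $\kappa=\alpha/2$ gives
\[[\zeta]_a^2\le CN^{-\alpha/2},\qquad[\tilde\zeta]_{\tilde a}^2\le CN^{-\alpha/2}.\]
Let $\hat a_i=\partial_iU_i=a_i-\zeta^{ii}=\tilde a_i-\tilde\zeta^{ii}$. For large $N$, (B3) transfers both bounds to $\PP^{\hat a}$, and then from $\PP^{\hat a}$ to $\PP^a$. Thus $[\tilde\zeta]_a^2\le CN^{-\alpha/2}$. By (B1), for $N$ large,
\[\tilde\Xi_t=\exp\Big(2C_2\int_0^t|\tilde\zeta|^2ds\Big)\qquad\text{satisfies}\qquad\E^a\tilde\Xi_1^2\le2.\]

Work under $\PP^a$. Since $dB^{\tilde a,j}=dB^{a,j}+(a_j-\tilde a_j)\,dt$, the process $\Delta_i=Y^i-\tilde Y^i$ satisfies \eqref{eq:Delta} with $\mathsf z=Z-\tilde Z$, $\mathsf r=0$, and $\mathsf A_{ij}=\tilde Z^{ij}$ for $j\ne i$. We have $\|\mathsf A\|^2\le2\|A\|^2+2|\tilde\zeta|^2$.

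Take $\Xi$ and $T_*$ from Lemma~\ref{lem:weight} with $C_0=2C_2$ and $\gamma=\theta/8$. By \eqref{eq:drift}, $\Xi\,\tilde\Xi\,\Lambda$ is a local submartingale. Let $\Lambda^*\le CN$ now denote the supremum of $\Lambda_0$ over all $x$ and all pairs of equilibria. Again $\Lambda_t\le\Lambda^*$ by restarting.

Stop at $T_*\wedge(1-\tau)$, where $0<\tau<\frac12$. The stopped process is dominated by a multiple of $\tilde\Xi_1$, so it is a submartingale. By the Cauchy--Schwarz inequality,
\[\Lambda_0\le\frac{\sqrt2}4\,\Lambda^*+\sqrt2\,C_1\tau^{-\theta/4}\big(\E\Lambda_{1-\tau}^2\big)^{1/2}.\]
Lemma~\ref{lem:basic}(ii), applied to both equilibria, gives $\Lambda_{1-\tau}\le CN^2e^{-cD_{1-\tau}^2}$. So $\E\Lambda_{1-\tau}^2\le CN^6\tau^\theta$ by \eqref{eq:pairs}.

Letting $\tau\to0$ with $N$ fixed yields $\Lambda^*\le\Lambda^*/2$, hence $\Lambda^*=0$. Therefore $Y=\tilde Y$, so $Z=\tilde Z$ and $a=\tilde a$.
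\end{proof}

\begin{remark}
The theorem rules out equilibria sustained by history-dependent threats, by asymmetric roles, or by using $W$ as a public randomization device. The continuation of the equilibrium is the unique equilibrium of the remaining game.
\end{remark}

\section{Convergence to the mean field equilibrium}\label{sec:limit}

Now let all players start at $0$, as in \cite{BZ16}. Without common noise, the MFG equilibrium has the distribution function $F$ given by
\[G(F(y))=G(1)\,\Phi(y/\sqrt T),\qquad G(r)=\int_0^re^{-R(s)}ds;\]
see \cite{BZ21}. With common noise it is $F(\cdot-\sigma_0W_T)$ \cite{BZ16}. The value function
\[v(t,y)=\log\int e^{R(F(y+\sqrt\tau\,u))}\varphi(u)\,du\]
satisfies $v(0,0)=-\log G(1)$, and the approximate equilibrium of \cite{BZ16} uses the efforts $v_y(t,X^i_t)$. Let $F_N$ be the empirical distribution function of $X_T$. The terminal positions then have empirical distribution function $F_N(\cdot-\sigma_0W_T)$.

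\begin{theorem}\label{thm:limit}
Fix $\kappa\in(0,1)$. Put $K_N=N^\kappa$ in general, and $K_N=1$ under Assumption~\ref{ass}. For all large $N$, every Nash equilibrium satisfies
\[\sup_y\E|F_N(y)-F(y)|^2\le\frac{CK_N}N,\qquad\frac1N\sum_i\E\int_0^T|a_i-v_y(t,X^i_t)|^2dt\le C\sqrt{\frac{K_N}N}.\]
Under Assumption~\ref{ass}, moreover, $|J_i(a)-v(0,0)|\le C/N$ for every $i$.
\end{theorem}
\begin{proof}
Take $T=1$. Let $\check Z^i$ be $Z^i$ with the entry $Z^{ii}$ set to zero. For any initial positions, Theorem~\ref{thm:approx}, Proposition~\ref{prop:U}(i) and \eqref{eq:last} give
\[\E\int_0^1|\check Z|^2dt\le CN^\kappa\Gamma_N+C\int_0^{t_0}\E\,\omega(\nu_t/N)\,\frac{dt}\tau+\frac CN.\]
The integral on the right is $O(\log N)$. Under Assumption~\ref{ass} it is bounded, because $\E(\nu_t/N)^2\le1/N+C\tau^\theta$; in that case we also take $\kappa<\alpha$. By restarting, $[\check Z]_a^2\le CK_N$.

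For $y\in(-\infty,\infty]$, set
\[\mathcal H_t(y)=\frac1N\sum_ie^{-Y^i_t}\Phi^i_t,\qquad\Phi^i_t=\Phi\Big(\frac{y-X^i_t}{\sqrt\tau}\Big),\qquad n^i_t=\frac1{\sqrt\tau}\,\varphi\Big(\frac{y-X^i_t}{\sqrt\tau}\Big).\]
We have $d\Phi^i=-n^i(a_i\,dt+dB^{a,i})$. It\^o's formula for $(\Phi^i)^2$ therefore gives $\E\int_0^1(n^i)^2dt\le C$. Since $Z^{ii}=a_i$, we also get
\[d\mathcal H=\frac1N\sum_ie^{-Y^i}\Big[\tfrac12\Phi^i|\check Z^i|^2dt-\Phi^i\check Z^i\cdot dB^a-(\Phi^ia_i+n^i)\,dB^{a,i}\Big].\]
By (B1), the three terms have second moments at most $CK_N^2/N^2$, $CK_N/N$ and $C/N$ on $[0,1]$. Thus $\E|\mathcal H_1(y)-\mathcal H_0(y)|^2\le CK_N/N$.

The endpoints are explicit:
\[\mathcal H_1(y)=\frac1N\sum_{k\le NF_N(y)}e^{-R_k}=G(F_N(y))+O(1/N),\qquad\mathcal H_0(y)=\mathcal H_0(\infty)\,\Phi(y).\]
Taking expectations with $y=\infty$ gives
\begin{equation}\label{eq:value}
G(1)-\frac{CK_N}N\le\mathcal H_0(\infty)=\frac1N\sum_ie^{-J_i(a)}\le G(1).
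\end{equation}
Since $G'\ge e^{-V}$, the bound on $F_N$ follows. Under Assumption~\ref{ass} the equilibrium is unique, hence symmetric, and \eqref{eq:value} gives the bound on the values.

Finally, It\^o's formula for $v(t,X^i_t)$ gives
\[\frac12\E\int_0^1|a_i-v_y(t,X^i_t)|^2dt=v(0,0)-J_i(a)+\E\big[R_{\rk_i(X_1)}-R(F(X^i_1))\big].\]
Average over $i$. By \eqref{eq:value} and Jensen's inequality, the average of $v(0,0)-J_i(a)$ is at most zero. After an integration by parts, the average of the last term is $\E\int(F_N-F)\,d(R\circ F)+O(1/N)$. This is at most $C\sqrt{K_N/N}$.
\end{proof}

\begin{remark}
The order $N^{-1/2}$ for $F_N-F$ cannot be improved, as a constant reward shows. Proposition~\ref{prop:exist} does not use the continuity of $R$, but the other results on equilibria do. We make no claim of uniqueness for small $N$, or of uniqueness or convergence for rewards with jumps. Rewards that also depend on the absolute position are not covered.
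\end{remark}

\end{document}
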